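\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\dv}{div}

\title{Sextic standard models of degree $1$ del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Corti's conjecture on standard models of del Pezzo fibrations of degree $1$, first proved by Abban, Fedorchuk and Krylov. The proof works in every characteristic other than $2$ and $3$. It shows in addition that, locally on the base, a standard model can always be found among the sextic hypersurfaces in $\PP(1,1,2,3)$.
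\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A variety over the function field of a curve has many models over that curve, and one looks for those with mild singularities and simple fibers. Tate's algorithm \cite{Tate} does this for elliptic curves, Koll\'ar's semistability \cite{Kollar97} for hypersurfaces, and Corti's standard models \cite{Corti} for del Pezzo surfaces. Corti left the case of degree $1$ as a conjecture. Abban, Fedorchuk and Krylov \cite{AFK} proved it by extending Koll\'ar's theory to weighted complete intersections.

In this paper we prove the conjecture directly from the Weierstrass equation. The model is obtained by a few substitutions, and its terminality follows from one estimate on the order of a differential form. We recall the conjecture in \S\ref{S:corti}, state a more precise result in \S\ref{S:overview}, and compare it with earlier work in \S\ref{S:earlier}.

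\subsection{Corti's conjecture}\label{S:corti}
Let $k$ be an algebraically closed field. Let $Z$ be an essentially smooth irreducible one-dimensional scheme over $k$, that is, a smooth irreducible curve or a localization of one. Put $K=k(Z)$.

\begin{definition}[{\cite[Definition 1.13]{Corti}, \cite[Definition 1.1]{AFK}}]\label{D:standard}
Let $X_K$ be a smooth del Pezzo surface of degree $1$ over $K$. A \emph{standard model} of $X_K$ is a flat projective morphism $\pi\colon X\to Z$ with generic fiber $X_K$ such that
\begin{enumerate}
\item $X$ is terminal;
\item every fiber of $\pi$ is integral;
\item $-6K_X$ is Cartier and $\pi$-ample.
\end{enumerate}
\end{definition}

Terminal has its usual meaning in every characteristic: $X$ is normal, $K_X$ is $\mathbb Q$-Cartier, and every exceptional prime divisor of a birational morphism $Y\to X$ with $Y$ normal has positive discrepancy. The following statement is \cite[Theorem 1.5]{AFK}. Over $\mathbb C$ it was conjectured in \cite[Conjecture 1.16]{Corti}.

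\begin{theorem}\label{T:main}
If $\chr k\neq 2,3$, then every smooth del Pezzo surface of degree $1$ over $K$ has a standard model over $Z$.
\end{theorem}

\begin{remark}[Reduction to the local case]\label{R:local}
The surface $X_K$ extends to a smooth family of del Pezzo surfaces over a dense open subset $U\subset Z$. Suppose that we have a standard model over $\cO_{Z,p}$ for each of the finitely many points $p\notin U$. Spread it out to a neighborhood $U_p\subset U\cup\{p\}$ of $p$. After shrinking $U_p$, the identification of the generic fibers extends to an isomorphism with the smooth family over $U_p\setminus\{p\}$. The families then glue to a flat proper $Z$-scheme. Conditions (1)--(3) are local on $Z$, and (3) gives projectivity. So it suffices to treat $Z=\Spec\cO_{Z,p}$.
\end{remark}

\subsection{Weierstrass equations and their transforms}\label{S:overview}
From now on $\chr k\ne2,3$, and $R$ is the local ring of a closed point on a smooth curve over $k$, with uniformizer $t$, valuation $\val$ and fraction field $K$. The variables $x,y,z,w$ have degrees $1,1,2,3$. For a form $F$ with coefficients in $R$, we write $F_0$ for its reduction modulo $t$.

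It is classical that the anticanonical ring presents $X_K$ as a sextic in $\PP_K(1,1,2,3)$ in which both $w^2$ and $z^3$ occur; see \cite[Theorem III.3.5]{Kollar96}. After rescaling and completing the square and the cube, we obtain a \emph{Weierstrass equation} of $X_K$:
\begin{equation}\label{E:W}
W=w^2-f,\qquad f=z^3+a(x,y)\,z+b(x,y),\qquad \deg a=4,\quad \deg b=6.
\end{equation}
We regard $a$ and $b$ as sections of line bundles on the regular surface $\PP^1_R$. Thus their multiplicities at the closed point $t=y=0$ are their orders in the ideal $(t,u)$, where $u=y/x$.

\begin{definition}\label{D:minimal}
The equation $W$ is \emph{minimal} if $a,b\in R[x,y]$ and, at every closed point $q\in\PP^1_R$, either $\mult_q a<4$ or $\mult_q b<6$.
\end{definition}

The threefold defined by a minimal equation can be singular along a curve. We remove such curves by changing $z$ and $w$, keeping $x$ and $y$ fixed.

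\begin{definition}\label{D:good}
A sextic $F\in R[x,y,z,w]_6$ is a \emph{transform} of $W$ if
\begin{equation}\label{E:transform}
F=t^{-m-n}\,W(x,\,y,\,t^mz+r,\,t^nw+s)
\end{equation}
for some $m,n\geq0$, $r\in R[x,y]_2$ and $s\in R[x,y,z]_3$. The transform is \emph{good} if $F_0$ is irreducible and the two-dimensional scheme
\[
\cC_F=\Spec R[u]_{(t)}[z,w]/\bigl(F(1,u,z,w)\bigr)
\]
is regular.
\end{definition}

Every transform defines a model $X=\{F=0\}\subset\PP_R(1,1,2,3)$ of $X_K$. The scheme $\cC_F$ is obtained by localizing the projection $X\setminus\{x=y=0\}\to\PP^1_R$ at the generic point of $\PP^1_k$. In particular, its local rings are local rings of $X$, and it is unchanged when $x$ and $y$ are interchanged.

\begin{theorem}[$\Rightarrow$ Theorem \ref{T:main}]\label{T:local}
Let $X_K$ be a smooth del Pezzo surface of degree $1$ over $K$.
\begin{enumerate}
\item $X_K$ has a minimal Weierstrass equation.
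\item Every minimal Weierstrass equation of $X_K$ has a good transform.
\item If $F$ is a good transform of a minimal Weierstrass equation of $X_K$, then the sextic $\{F=0\}\subset\PP_R(1,1,2,3)$ is a standard model of $X_K$.
\end{enumerate}
\end{theorem}

The three parts are proved in Sections \ref{S:minimal}, \ref{S:good} and \ref{S:terminal}. The point of Part (3) is that goodness imposes no regularity condition at any closed point of $X$. Minimality of $W$ controls all of these points at once, including those of index $2$ and $3$.

\begin{example}
Let $c\in k[x,y]_6$ have distinct roots. The equation $W=w^2-z^3-t^ic$ is minimal for $0\le i\le4$, and it is itself good for $i\le1$. For $i=2,3,4$ it is singular along the curve $t=z=w=0$, and it has the good transforms
\[
w^2-tz^3-c,\qquad tw^2-z^3-c,\qquad w^2-t^2z^3-c,
\]
respectively.
\end{example}

\subsection{Earlier work}\label{S:earlier}
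Corti constructed standard models in degrees $d\geq2$ over $\mathbb C$ \cite[Theorems 1.10 and 1.15]{Corti}. The only earlier proof of Theorem \ref{T:main} known to us is that of \cite{AFK}, whose method Kitagawa \cite{Kitagawa} has since applied in degree $4$. That proof builds a stability condition on $(6,3)$-intersections in $\PP(1,1,2,3,3)$ from the weights of several discriminants. It then finds, case by case, a Du Val anticanonical divisor through each singular point of a semistable model. Terminality follows from a criterion of Koll\'ar \cite[Corollary 11]{Kollar21} that rests on the threefold minimal model program. We need none of these steps, and we make no statement about semistable models. Our models also remain hypersurfaces, which those of \cite{AFK} need not do; compare \cite[Remark 1.17]{Corti} and Remark \ref{R:why} below.

Several ingredients are borrowed. The plan of starting from a Gorenstein canonical model and removing its crepant divisors is Corti's. In degree $1$ such Gorenstein models were obtained in \cite{Corti}, \cite{Loginov} and \cite[\S4.4.1]{AFK}, and Theorem \ref{T:local}(1) is a variant of these results. We prove it by Koll\'ar's device of decreasing the valuation of an invariant \cite{Kollar97}. The substitutions in Section \ref{S:good} are adapted from Tate's algorithm. The role of the multiplicities $(4,6)$ is well known for elliptic threefolds (see, for example, \cite{Cattaneo}), and it appears for del Pezzo fibrations in \cite{Grinenko}. Finally, Lemma \ref{L:key} may be viewed as an elementary valuative substitute for Kodaira's canonical bundle formula.

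%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal Weierstrass equations}\label{S:minimal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem \ref{T:local}(1). We begin with a standard fact about the discriminant $\Delta=4a^3+27b^2$, a binary form of degree $12$.

\begin{lemma}\label{L:disc}
The form $\Delta$ is nonzero, and its roots over $\overline K$ have multiplicity at most $2$.
\end{lemma}

\begin{proof}
Work over $\overline K$, move a zero of $\Delta$ to $y=0$, and set $x=1$. At $y=0$ the cubic $f$ has a multiple root $\theta$, so $a(0)=-3\theta^2$ and $b(0)=2\theta^3$. Smoothness of the surface at $(y,z,w)=(0,\theta,0)$ means that $a'(0)\theta+b'(0)\neq0$. If $\theta\neq0$, then
\[
\Delta'(0)=108\,\theta^3\bigl(a'(0)\theta+b'(0)\bigr)\neq0.
\]
If $\theta=0$, then $a$ vanishes and $b$ has a simple zero at $y=0$, so $\Delta$ vanishes to order exactly $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}(1)]
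After multiplying $x$ and $y$ by a power of $t$, we may assume that $a,b\in R[x,y]$. Suppose that minimality fails at $q$. A substitution in $\mathrm{SL}_2(k)$ moves $q$ to the point $t=y=0$. Then
\[
a(x/t,y)=t^{-4}a(x,ty)\qquad\text{and}\qquad b(x/t,y)=t^{-6}b(x,ty)
\]
have coefficients in $R$. Replace $W$ by $W(x/t,y,z,w)$ and repeat. We show that this process stops.

Factor $\Delta=\ell_1\cdots\ell_{12}$ into linear forms over $\overline K$, listing proportional factors consecutively. By Lemma \ref{L:disc},
\[
I=\prod_{i=1}^6\det(\ell_i,\ell_{i+6})\neq0 .
\]
Extend $\val$ to $\overline K$, and define the valuation of a form to be the least valuation of its coefficients. As long as $a,b\in R[x,y]$, Gauss's lemma gives
\[
\val I\ \geq\ \sum_{i=1}^{12}\val\ell_i\ =\ \val\Delta\ \geq\ 0 .
\]
Each step of the process is a linear substitution in $x,y$ of determinant $t^{-1}$. Applied to the $\ell_i$, it lowers $\val I$ by $6$. Hence there are only finitely many steps.
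\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of good transforms}\label{S:good}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we fix a minimal Weierstrass equation $W=w^2-f$ of $X_K$ and prove Theorem \ref{T:local}(2).

\subsection{Factors of the central fiber}
Minimality enters only through the following lemma.

\begin{lemma}\label{L:linear}
If $F$ is a transform of $W$, then no nonzero linear form in $x,y$ divides $F_0$. In particular, $F_0\neq0$.
\end{lemma}

\begin{proof}
Write
\[
F=\alpha w^2+c_1zw+c_3w-\beta z^3-c_2z^2-c_4z-c_6,
\]
where $c_i\in R[x,y]_i$, $\alpha=t^{n-m}$ and $\beta=t^{2m-n}$. Since $t^m=\alpha\beta$ and $t^n=\alpha^2\beta$, we have
\begin{equation}\label{E:long}
t^{m+n}F\Bigl(x,y,\frac z{t^m},\frac w{t^n}\Bigr)
=w^2+c_1zw+\alpha\beta c_3w-z^3-\alpha c_2z^2-\alpha^2\beta c_4z-\alpha^3\beta^2c_6 .
\end{equation}
By \eqref{E:transform}, the left side is obtained from $W$ by translating $z$ and $w$. So completing the square and the cube on the right side recovers $W$. This expresses $a$ and $b$ as weighted homogeneous polynomials over $\mathbb Z[1/6]$, of degrees $4$ and $6$, in the five forms
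\[
c_1,\quad \alpha c_2,\quad \alpha\beta c_3,\quad \alpha^2\beta c_4,\quad \alpha^3\beta^2c_6
\]
of degrees $1,2,3,4,6$.

Suppose that a linear form with zero $q\in\PP^1_k$ divides $F_0$. Then $\alpha$, $\beta$ and all the $c_i$ vanish at $q$. The form of degree $i$ in the list is a product of $i$ of them, so it has multiplicity at least $i$ at $q$. Hence $\mult_qa\geq4$ and $\mult_qb\geq6$, contrary to minimality.
\end{proof}

We will use two further observations without comment.

First, binary forms over $k$ split, so an irreducible form $P\in k[x,y,z]$ of degree between $2$ and $6$ involves $z$. If $\deg P=2$, then up to a scalar $P=z-\rho$ with $\rho\in k[x,y]_2$. On setting $x=1$ and $y=u$, such forms $P$ remain irreducible in $k(u)[z]$, and nonproportional ones remain coprime. They are separable, because their degree in $z$ is at most $3$.

Second, $\cC_F$ is regular where $t\neq0$, because $X_K$ is smooth. It is also regular at every smooth point of its central fiber, the plane curve
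\[
\cC_{F,0}=\{F_0(1,u,z,w)=0\}\subset\mathbb A^2_{k(u)}.
\]

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{T:local}(2)]
Consider the pairs $(m,r)$, with $m\geq0$ and $r\in R[x,y]_2$, for which
\[
g=t^{-2m}f(x,y,t^mz+r)=t^mz^3+\cdots
\]
has coefficients in $R$. One such pair is $(0,0)$. For any such pair, $f(x,y,z+r)$ is divisible by $z^2$ modulo $t^m$, so $t^m$ divides $\Delta\ne0$. We may therefore choose a pair with $m$ maximal. Then
\begin{equation}\label{E:max}
g\notin(t,z-\rho)^2\qquad\text{for every }\rho\in k[x,y]_2,
\end{equation}
since otherwise $(m+1,\,r+t^m\rho)$ would be another such pair. There are three cases.

\medskip
\noindent\emph{Case I: $g_0$ is not a square in $k[x,y,z]$.}
Take
\[
F=w^2-g,
\]
the transform with $n=m$ and $s=0$. Then $F_0$ is irreducible. At a nonsmooth point of $\cC_{F,0}$ we have $w=P=0$, where $P$ is an irreducible form involving $z$ whose square divides $g_0$. Since $g_0$ is not a square, $P$ has degree $2$, say $P=z-\rho$. The point then has maximal ideal $(t,z-\rho,w)$. Now
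\[
g\equiv g(x,y,\rho)\mod (t,z-\rho)^2,
\]
and by \eqref{E:max} the binary form $g(x,y,\rho)$ is divisible by $t$ exactly once. Thus $F$ is not in the square of the maximal ideal, and $\cC_F$ is regular at the point. So $F$ is good.

\medskip
\noindent\emph{Case II: $g_0$ is a nonzero square.}
Write $g=S^2+t^jG$, where $S,G\in R[x,y,z]$ are forms of degrees $3$ and $6$, and $j\geq1$ is as large as possible. A largest $j$ exists, because $S^2$ has no $z^3$ term and so $j\leq m$. Take
\[
F=t^{-j}\bigl((t^jw+S)^2-g\bigr)=t^jw^2+2Sw-G,
\]
the transform with $n=m+j$ and $s=t^mS$. We claim that $S_0$ and $G_0$ have no common irreducible factor $P$.
\begin{itemize}
\item If $\deg P=1$, then $P$ divides $F_0=2S_0w-G_0$, contrary to Lemma \ref{L:linear}.
\item If $\deg P=2$, then $g=S^2+t^jG\in(t,P)^2$, contrary to \eqref{E:max}.
\item If $\deg P=3$, then $G_0=2S_0T$ for some $T\in k[x,y,z]_3$. Hence $g\equiv(S+t^jT)^2$ modulo $t^{j+1}$, contrary to the choice of $j$.
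\end{itemize}
It follows that $F_0$ is irreducible, and that $\partial F_0/\partial w=2S_0$ has no zero on $\cC_{F,0}$. So $F$ is good.

\medskip
\noindent\emph{Case III: $g_0=0$.}
Write $g=th$. Then
\[
tw^2-h
\]
is the transform with $n=m+1$ and $s=0$. By Lemma \ref{L:linear}, the form $h_0$ is nonzero and has no linear factor. It has no factor $z-\rho$ either, since that would give $g=th\in(t,z-\rho)^2$. So $h_0$ is irreducible, or it is a product of two irreducible cubics.

If $h_0$ is irreducible, then the curve $h_0=0$ in $\mathbb A^2_{k(u)}$ is smooth, and $tw^2-h$ is good.

Otherwise $h_0$ has degree exactly $2$ in $z$. Hence
\[
h=t^{m-1}z^3+Qz^2+Az+B,\qquad m\geq2,\quad Q_0\neq0,
\]
with $Q,A,B\in R[x,y]$. Equivalently,
\[
f(x,y,z+r)=z^2(z+tQ)+t^{m+1}Az+t^{2m+1}B .
\]
We go back to $W$ and expand around the simple root $-tQ$ of $z^2(z+tQ)$ instead of its double root. That is, we take the transform
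\begin{align*}
F&=t^{-4}\,W(x,\,y,\,t^2z+r-tQ,\,t^2w)\\
 &=w^2-z(tz-Q)^2-t^{m-2}A\,(tz-Q)-t^{2m-3}B ,
\end{align*}
which has coefficients in $R$ because $m\geq2$. Its reduction is $F_0=w^2-Q_0^2z-c$ for some $c\in k[x,y]_6$. This is irreducible, because $Q_0^2z+c$ has degree $1$ in $z$ and so is not a square. Moreover, $\partial F_0/\partial z=-Q_0^2$ is a nonzero element of $k(u)$, so $\cC_{F,0}$ is smooth. Thus $F$ is good.
\end{proof}

\begin{remark}\label{R:why}
Sextics $tw^2-h$ with $h_0$ a product of two cubics are what led Abban, Fedorchuk and Krylov to $\PP(1,1,2,3,3)$; see \cite[Remark 5.6]{AFK}. Their stability conditions on sextics do not exclude these reducible central fibers. We do not ask the final model to be semistable, so we are free to pass to another sextic in the last step above.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Good transforms and standard models}\label{S:terminal}
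%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we prove Theorem \ref{T:local}(3). The plan is as follows. All transforms of $W$ share a single residue form $\omega$. We bound the order of $\omega$ along an arbitrary divisor using only $W$, and then read off the discrepancies of a good transform.

\subsection{The order of the residue form}
Set $x=1$ and $y=u$, so that $a,b\in K[u]$. The function field of $X_K$ is
\[
L=K(u,z,w),\qquad w^2=z^3+az+b .
\]
Put
\[
\omega=\frac{dt\wedge du\wedge dz}{2w}\in\Omega^3_{L/k}.
\]
Let $E$ be a prime divisor on a normal variety over $k$ with function field $L$. We write $v$ for the order of a function or of a $3$-form along $E$, with $v(0)=\infty$. We use the standard inequality
\begin{equation}\label{E:log}
v(d\varphi_1\wedge d\varphi_2\wedge d\varphi_3)\ \geq\ v(\varphi_1\varphi_2\varphi_3)-1,\qquad \varphi_1,\varphi_2,\varphi_3\in L .
\end{equation}
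To see it, let $\varpi$ be a local equation of $E$. For $\varphi_i\neq0$, the form $d\varphi_i/\varphi_i$ is the sum of $v(\varphi_i)\,d\varpi/\varpi$ and a form regular at the generic point of $E$. A wedge product of such forms has at most a simple pole along $E$.

\begin{lemma}\label{L:key}
Suppose that $dt\wedge du=J\,d\tau_1\wedge d\tau_2$ with $J,\tau_1,\tau_2\in K(u)$, and put
\[
\lambda=v(J\tau_1\tau_2)-1-v(\omega).
\]
Then $v(a)\geq4\lambda$ and $v(b)\geq6\lambda$.
\end{lemma}

\begin{proof}
Let $\partial$ be the derivation of $L$ over $K(u)$ with $\partial z=2w$ and $\partial w=3z^2+a$. For every $\varphi\in L$ we have
\[
(\partial\varphi)\,\omega=dt\wedge du\wedge d\varphi=J\,d\tau_1\wedge d\tau_2\wedge d\varphi .
\]
By \eqref{E:log}, it follows that $v(\partial\varphi)\geq v(\varphi)+\lambda$. The identity $\partial^2w=12zw$, which is the classical $\wp'''=12\wp\wp'$, now gives $v(z)\geq2\lambda$. From
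\[
2w=\partial z,\qquad a=\partial w-3z^2,\qquad b=w^2-z^3-az
\]
we obtain in turn $v(w)\geq3\lambda$, $v(a)\geq4\lambda$ and $v(b)\geq6\lambda$.
\end{proof}

\begin{prop}\label{P:order}
Suppose that $W$ is minimal, that $v(t)>0$ and that $v(u)\geq0$. Then $v(\omega)\geq0$. If the center of $v$ on $\PP^1_R$ is a closed point, then $v(\omega)>0$.
\end{prop}

\begin{proof}
Suppose first that the center is the generic point of $\PP^1_k$. Apply Lemma \ref{L:key} with $(J,\tau_1,\tau_2)=(1,t,u)$. If $v(\omega)<0$, then $\lambda\geq v(t)$. Hence $t^4\mid a$ and $t^6\mid b$, contrary to minimality.

Suppose now that the center is a closed point $q$. Choose $(c,e)\in\{(a,4),(b,6)\}$ with $\mult_qc<e$. It suffices to find an expression $dt\wedge du=J\,d\tau_1\wedge d\tau_2$ such that
\begin{equation}\label{E:goal}
v(\tau_1\tau_2)\geq1\qquad\text{and}\qquad v(c)<e\,v(J).
\end{equation}
Indeed, Lemma \ref{L:key} then gives $\lambda<v(J)$, that is, $v(\omega)>v(\tau_1\tau_2)-1\geq0$.

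We obtain \eqref{E:goal} from the usual proof that a boundary of multiplicity less than $1$ on a smooth surface is terminal (cf.\ \cite[Theorem 4.5]{KM}). Starting from $\PP^1_R$, blow up the center of $v$ repeatedly, for as long as it is a closed point. We keep track of a quadruple $(J,\tau_1,\tau_2,\tilde c)$, initially $(1,\,t,\,u-u(q),\,c)$. Here $\tau_1,\tau_2$ are local parameters at the center, $dt\wedge du=J\,d\tau_1\wedge d\tau_2$, and $\tilde c$ is a local equation of the strict transform of $\{c=0\}$.

At each step, order the parameters so that $v(\tau_1)\leq v(\tau_2)$, changing the sign of $J$ if necessary. Let $\mu$ be the multiplicity of $\tilde c$ at the center. The blow-up replaces the quadruple by
\[
\bigl(J\tau_1,\ \tau_1,\ \tau_2/\tau_1,\ \tilde c/\tau_1^{\mu}\bigr).
\]
If the new center is closed, subtract a constant from the new $\tau_2$ so that it vanishes there. On the exceptional curve, the new $\tilde c$ restricts to a nonzero polynomial in $\tau_2$ of degree at most $\mu$. So $\mu$ never increases, and $\mu\leq e-1$ throughout. By induction, after $N\geq1$ steps we have
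\[
v(\tau_1\tau_2)\geq1,\qquad v(J)\geq N,\qquad v(c)\leq(e-1)\,v(J)+v(\tilde c).
\]
If the center becomes the generic point of the exceptional curve, then $v(\tilde c)=0$ and \eqref{E:goal} holds. Otherwise we can continue until $eN>v(c)$, and again \eqref{E:goal} holds.
\end{proof}

\subsection{Terminality}

\begin{proof}[Proof of Theorem \ref{T:local}(3)]
Let $X=\{F=0\}\subset\PP_R(1,1,2,3)$. Since $F_0$ is irreducible, $X$ is flat and projective over $R$ with integral central fiber. It is normal, because a flat $R$-scheme with normal generic fiber and reduced central fiber is normal \cite[Lemma 4.1.18]{Liu}.

\medskip
\noindent\emph{The canonical class.}
Denote the coordinates of $X$ by $x,y,z',w'$, so that the Weierstrass coordinates are $z=t^mz'+r$ and $w=t^nw'+s(x,y,z')$. In the chart $x=1$ we have $\partial F/\partial w'=2w/t^m$, and $dz\equiv t^m dz'$ modulo $dt$ and $du$. Therefore
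\[
\omega=\frac{dt\wedge du\wedge dz'}{\partial F/\partial w'} .
\]
Up to sign this is the Poincar\'e residue, so it generates the canonical sheaf of the affine hypersurface $X\cap\{x\neq0\}$. In the same way, the canonical sheaf of $X\cap\{y\neq0\}$ is generated by
\[
\frac{dt\wedge d(1/u)\wedge d(z/u^2)}{2w/u^3}=-\frac xy\,\omega .
\]
The complement of these two charts has codimension at least $2$ in $X$. Hence
\[
K_X=\dv(\omega)=-D,\qquad\text{where } D=\dv(x).
\]
The divisor $6D$ is cut out by the section $x^6$ of the ample line bundle $\cO_X(6)$. So $-6K_X$ is Cartier and ample.

\medskip
\noindent\emph{Discrepancies.}
Let $\sigma\colon Y\to X$ be birational with $Y$ normal, and let $E\subset Y$ be an exceptional prime divisor. Let $v$ be its valuation and $\xi\in X$ the image of its generic point. Suppose that the discrepancy of $E$ is not positive.

Then $X$ is not regular at $\xi$. Indeed, at a regular point of codimension at least $2$ there are \'etale coordinates $\varphi_1,\varphi_2,\varphi_3$ of which at least two vanish, and \eqref{E:log} shows that the discrepancy is at least $1$. Since $X_K$ is smooth, it follows that $v(t)>0$. The hypotheses are symmetric in $x$ and $y$, so we may assume that $v(u)\geq0$. The discrepancy of $E$ equals
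\[
v(\omega)+\mult_E(\sigma^*D).
\]
The first term is nonnegative by Proposition \ref{P:order}, and the second because $D$ is effective. So both terms vanish. The vanishing of the second means that $\xi$ lies in the chart $x\neq0$. By Proposition \ref{P:order}, the vanishing of the first forces $\xi$ to lie over the generic point of $\PP^1_k$. Thus $\xi$ is a point of $\cC_F$, which is regular because $F$ is good. This contradiction shows that $X$ is terminal.
\end{proof}

This completes the proof of Theorem \ref{T:local}. By Remark \ref{R:local}, Theorem \ref{T:main} follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Questions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have divided by $2$ and $3$ throughout, notably in \eqref{E:W} and in Lemma \ref{L:key}. However, Definition \ref{D:good} makes sense for a general Weierstrass equation in any characteristic.

\begin{question}
In characteristics $2$ and $3$, does every smooth del Pezzo surface of degree $1$ over $K$ have a standard model that is a sextic in $\PP_R(1,1,2,3)$?
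\end{question}

Our argument relies on the anticanonical pencil and its base point, which are special to degree $1$. It therefore does not address the following question from \cite[Remark 1.17]{Corti}, whose analogue in degree $1$ is answered by Theorem \ref{T:local}.

\begin{question}[Corti]
Does every smooth del Pezzo surface of degree $2$ over $K$ have a standard model, in the sense of \cite[Definition 1.13]{Corti}, that is a quartic in $\PP_R(1,1,1,2)$?
\end{question}

\end{document}
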